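\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{Def}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator\av{av}
\DeclareMathOperator\des{des}
\DeclareMathOperator\exc{exc}
\DeclareMathOperator\fix{fix}
\DeclareMathOperator\inv{inv}
\DeclareMathOperator\maj{maj}
\DeclareMathOperator\re{Re}

\renewcommand{\S}{\mathfrak{S}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}

\title[Log-concavity of $q$-binomial-Eulerian polynomials]
{Log-concavity around the $q$-binomial-Eulerian polynomials}
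\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin, Wang and Zeng proved that the signed binomial-Eulerian polynomials are unimodal. They conjectured that these polynomials are log-concave and that the $q$-binomial-Eulerian polynomials are $q$-log-concave. We prove both conjectures in stronger forms. The signed polynomials are graded characters of involutions on the cohomology of the stellohedral variety, and we show that the graded character of every permutation is log-concave. This follows from a log-concavity theorem for affine permutations with values in prescribed intervals. We also find a sharp zero-free sector for these characters. Finally, we show that the $q$-Eulerian polynomials, the $q$-binomial-Eulerian polynomials and their $\gamma$-polynomials are all strongly $q$-log-concave.
\end{abstract}

\maketitle

\section{Introduction}

Write $\S_n$ for the symmetric group on $[n]:=\{1,\ldots,n\}$. For $\pi\in\S_n$, let $\des(\pi)$, $\exc(\pi)$, $\fix(\pi)$ and $\inv(\pi)$ be the numbers of descents, excedances, fixed points and inversions of $\pi$, and let $\maj(\pi)$ be its major index. Shareshian and Wachs~\cite{sw1,sw2} introduced the \emph{$q$-Eulerian} and \emph{$q$-binomial-Eulerian polynomials}
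\begin{align*}
A_n(t,q)&:=\sum_{\pi\in\S_n}t^{\exc(\pi)}q^{\maj(\pi)-\exc(\pi)},\\
\tilde{A}_n(t,q)&:=1+t\sum_{m=1}^n\frac{(q;q)_n}{(q;q)_m(q;q)_{n-m}}A_m(t,q),
\end{align*}
where $(q;q)_n:=\prod_{i=1}^n(1-q^i)$. At $q=1$ these become the Eulerian polynomial $A_n(t)$ and the binomial-Eulerian polynomial $\tilde A_n(t)$, which is the $h$-polynomial of the dual stellohedron~\cite{prw}.

A polynomial $\sum_ih_it^i$ with non-negative coefficients is \emph{log-concave} if $h_i^2\geq h_{i-1}h_{i+1}$ for all $i$. When there are no internal zeros, this implies unimodality. If the $h_i$ lie in $\N[q]$, the polynomial is \emph{$q$-log-concave} if $h_i^2-h_{i-1}h_{i+1}\in\N[q]$ for all $i$, and \emph{strongly $q$-log-concave} (cf.~\cite{sag}) if
\[
h_ih_j-h_{i-1}h_{j+1}\in\N[q]\qquad\text{for all $i\leq j$.}
\]

The main result of Lin, Wang and Zeng~\cite[Theorem~1.3]{lwz} is that the \emph{signed binomial-Eulerian polynomial} $\tilde A_n(t,-1)$ is palindromic and unimodal. They also posed the following two conjectures~\cite[Conjectures~5.1 and~5.2]{lwz}.

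\begin{conjecture}[Lin, Wang and Zeng]\label{conj:lwz}
Let $n\geq1$. Then
\begin{enumerate}
\item[(a)] $\tilde A_n(t,q)$ is $q$-log-concave;
\item[(b)] $\tilde A_n(t,-1)$ is log-concave.
\end{enumerate}
\end{conjecture}

Later work has concentrated on real-rootedness. Haglund and Zhang~\cite{hz} proved that $\tilde A_n(t)$ is real-rooted. Extensions were given by Br\"and\'en and Jochemko~\cite{bj}, Athanasiadis~\cite{ath}, and Hoster and Stump~\cite{hs}, and the results of Br\"and\'en and Vecchi~\cite{bv} on totally nonnegative matrices apply to each fixed $q>0$. These theorems do not give the coefficientwise inequalities in~(a). Nor can real-rootedness give~(b), since
\[
\tilde A_2(t,-1)=1+t+t^2\quad\text{and}\quad\tilde A_4(t,-1)=1+3t+5t^2+3t^3+t^4
\]
have no real zeros. As far as we know, both parts of Conjecture~\ref{conj:lwz} have remained open.

We place the signed polynomials in a family indexed by partitions. Put $[k]_t:=1+t+\cdots+t^{k-1}$. For a partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of $n$, define
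\begin{equation}\label{def:lam}
\tilde A_\lambda(t):=1+t\sum_{\emptyset\neq S\subseteq[\ell]}A_{|S|}(t)\prod_{i\in S}[\lambda_i]_t.
\end{equation}
For instance, $\tilde A_{(1^n)}(t)=\tilde A_n(t)$, $\tilde A_{(n)}(t)=[n+1]_t$ and
\[
\tilde A_{(2,2,1)}(t)=1+7t+15t^2+15t^3+7t^4+t^5=\tilde A_5(t,-1).
\]
This polynomial is the graded trace of a permutation of cycle type $\lambda$ on the cohomology of the stellohedral toric variety; see Remark~\ref{rem:char}. Our main theorem holds for every cycle type.

\begin{theorem}\label{thm:main}
For every partition $\lambda$ of $n\geq1$, the polynomial $\tilde A_\lambda(t)$ is palindromic of degree $n$, has positive coefficients, and is log-concave.
\end{theorem}

\begin{corollary}\label{cor:root}
Let $\zeta$ be a primitive $d$th root of unity with $d\geq2$, and let $n=dm+r\geq1$ with $r\in\{0,1\}$. Then $\tilde A_n(t,\zeta)=\tilde A_{(d^m,1^r)}(t)$, and so this polynomial is log-concave. In particular, Conjecture~\ref{conj:lwz}(b) is true.
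\end{corollary}

Theorem~\ref{thm:main} comes from a general statement about affine permutations with values in arbitrary intervals (Theorem~\ref{thm:aff}). By a different method, we obtain a substitute for real-rootedness. Arguments of complex numbers are taken in $(-\pi,\pi]$.

\begin{theorem}\label{thm:zero}
If every part of $\lambda$ is at most $d$, then every zero of $\tilde A_\lambda(t)$ satisfies
\[
|\arg t|\geq\frac{2\pi}{d+1}.
\]
In particular, all zeros of $\tilde A_n(t,-1)$ lie in the sector $|\arg t|\geq2\pi/3$.
\end{theorem}

The bound is attained by $\lambda=(d)$. The case $d=1$ is the theorem of Haglund and Zhang, and the case $d=2$ is a second strengthening of Conjecture~\ref{conj:lwz}(b); see Remark~\ref{rem:second}.

To state our last result, let $\mathcal D_n$ be the set of $\sigma\in\S_n$ having no index $i$ with $\sigma_i>\sigma_{i+1}>\sigma_{i+2}$. Let $\mathcal D_n^{\circ}$ consist of those $\sigma\in\mathcal D_n$ that do not end with a descent, and set
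\[
\tilde\Gamma_n(y,q):=\sum_{\sigma\in\mathcal D_n}y^{\des(\sigma)}q^{\inv(\sigma)},\qquad
\Gamma_n(y,q):=\sum_{\sigma\in\mathcal D^{\circ}_n}y^{\des(\sigma)}q^{\inv(\sigma)}.
\]
The $q$-$\gamma$-positivity expansions~\cite[Theorems~4.4 and~4.5]{sw2} state that, for $n\geq1$ and $y=t/(1+t)^2$,
\begin{equation}\label{eq:gam}
\tilde A_n(t,q)=(1+t)^n\,\tilde\Gamma_n(y,q)\quad\text{and}\quad A_n(t,q)=(1+t)^{n-1}\,\Gamma_n(y,q).
\end{equation}

\begin{theorem}\label{thm:q}
For $n\geq1$, each of $\tilde\Gamma_n(y,q)$, $\Gamma_n(y,q)$, $\tilde A_n(t,q)$ and $A_n(t,q)$ is strongly $q$-log-concave. In particular, Conjecture~\ref{conj:lwz}(a) is true.
\end{theorem}

In Section~\ref{sec:cycle} we relate $\tilde A_\lambda(t)$ to $\tilde A_n(t,q)$. Theorems~\ref{thm:main}, \ref{thm:zero} and~\ref{thm:q} are proved in Sections~\ref{sec:aff}, \ref{sec:zero} and~\ref{sec:q}, respectively. The last section discusses real values of $q$, where log-concavity for $-1<q<0$ is left open.

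\section{Cycle types and roots of unity}\label{sec:cycle}

We start with two other formulas for $\tilde A_\lambda(t)$.

\begin{lemma}\label{lem:form}
For any partition $\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of $n$, we have
\begin{align}
\tilde A_\lambda(t)&=\sum_{\pi\in\S_\ell}t^{\exc(\pi)}\prod_{\pi(i)=i}[\lambda_i+1]_t\prod_{\pi(i)\neq i}[\lambda_i]_t\label{eq:per}\\
&=(1-t)\sum_{j\geq0}t^j\prod_{i=1}^\ell\bigl(j+1-jt^{\lambda_i}\bigr).\label{eq:ser}
\end{align}
Moreover, $\tilde A_\lambda(t)$ is palindromic of degree $n$ with constant term $1$.
\end{lemma}

\begin{proof}
For $\pi\in\S_k$ we have $\exc(\pi)+\fix(\pi)=k-\exc(\pi^{-1})$. Since $A_k(t)$ is palindromic of degree $k-1$, it follows that
\[
\sum_{\pi\in\S_k}t^{\exc(\pi)+\fix(\pi)}=tA_k(t)\qquad(k\geq1).
\]
Substitute $[\lambda_i+1]_t=1+t[\lambda_i]_t$ in~\eqref{eq:per} and expand. Grouping the terms by the set $[\ell]\setminus S$ of fixed points at which the summand $1$ is chosen gives~\eqref{def:lam}.

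For~\eqref{eq:ser}, write $j+1-jt^{\lambda_i}=1+j(1-t)[\lambda_i]_t$, expand the product, and apply Euler's identity $tA_k(t)=(1-t)^{k+1}\sum_{j\geq0}j^kt^j$ for $k\geq1$.

The constant term is $1$ by~\eqref{def:lam}. The operation $f(t)\mapsto t^nf(1/t)$ exchanges the terms of $\pi$ and $\pi^{-1}$ in~\eqref{eq:per}, which proves the remaining claim.
\end{proof}

As usual, $z_\lambda$ denotes the order of the centralizer of a permutation of cycle type $\lambda$.

\begin{lemma}\label{lem:exp}
For $n\geq1$,
\begin{equation}\label{eq:exp}
\tilde A_n(t,q)=\sum_{\lambda\vdash n}\frac{(q;q)_n}{z_\lambda\prod_i(1-q^{\lambda_i})}\,\tilde A_\lambda(t).
\end{equation}
\end{lemma}

\begin{proof}
Let
\[
e(z):=\sum_{n\geq0}\frac{z^n}{(q;q)_n}=\exp\biggl(\sum_{k\geq1}\frac{z^k}{k(1-q^k)}\biggr).
\]
The first equality below is~\cite[Proposition~4.3]{sw2}, and the second is a geometric series expansion in $\mathbb Q(q)[[t,z]]$:
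\begin{align*}
\sum_{n\geq0}\tilde A_n(t,q)\frac{z^n}{(q;q)_n}&=\frac{(1-t)e(z)e(tz)}{e(tz)-te(z)}\\
&=(1-t)\sum_{j\geq0}t^j\exp\biggl(\sum_{k\geq1}\frac{(j+1-jt^k)z^k}{k(1-q^k)}\biggr).
\end{align*}
Now take the coefficient of $z^n$ and use~\eqref{eq:ser}.
\end{proof}

\begin{remark}\label{rem:char}
Replace $1/(1-q^k)$ by the power sum $p_k$ in this computation. It then shows that the symmetric function $\tilde Q_n(\mathbf x,t)$ of~\cite{sw2} equals $\sum_{\lambda\vdash n}z_\lambda^{-1}\tilde A_\lambda(t)p_\lambda$. By~\cite[Section~5]{sw2}, this is the graded Frobenius characteristic of the cohomology of the toric variety of the dual stellohedron. So $\tilde A_\lambda(t)$ is the graded character mentioned in the introduction. The corresponding formula for the permutohedron is due to Stembridge~\cite{ste}. Our proofs do not use this interpretation.
\end{remark}

The following way of evaluating at roots of unity is standard; see~\cite{ssw} for the case of $A_n(t,q)$. For $d=2$ the resulting formula is~\cite[Corollary~2.3]{lwz}.

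\begin{proof}[{\bf Proof of Corollary~\ref{cor:root}, assuming Theorem~\ref{thm:main}}]
At $q=\zeta$, the polynomial $(q;q)_n$ vanishes to order $m$. The order of vanishing of $\prod_i(1-q^{\lambda_i})$ is the number of parts of $\lambda$ divisible by $d$. This number is less than $m$ unless $\lambda=(d^m,1^r)$, in which case it equals $m$. Letting $q\to\zeta$ in~\eqref{eq:exp}, we see that $\tilde A_n(t,\zeta)$ is a constant multiple of $\tilde A_{(d^m,1^r)}(t)$. Both have constant term $1$, so they are equal. When $d=2$, every $n$ has the required form.
\end{proof}

\section{Affine permutations and the log-concavity of $\tilde A_\lambda(t)$}\label{sec:aff}

\subsection{The likelihood ratio order}
We use a classical order from the theory of total positivity (cf.~\cite{kar}), allowing coefficients in $\N[q]$ for later use. For $a,b\in\Z[q]$, the inequality $a\geq b$ means that $a-b\in\N[q]$.

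\begin{Def}
Let $f=\sum_if_it^i$ and $g=\sum_ig_it^i$ be Laurent polynomials with coefficients in $\N[q]$. We write $f\preceq g$ if
\[
f_ig_j\geq f_jg_i\qquad\text{for all $i<j$.}
\]
A \emph{chain} is a sequence $(u_x)$ of such polynomials with $u_x\preceq u_{x'}$ for all $x<x'$.
\end{Def}

Clearly $f\preceq f$ and $0\preceq f\preceq0$, and $f\preceq g$ is equivalent to $tf\preceq tg$. The defining inequalities are bilinear. Hence, if $f\preceq g$ for all $f$ in one set and all $g$ in another, then the same holds for $\N[q]$-linear combinations of the two sets. We also have
\begin{equation}\label{eq:lc}
f\preceq tf\quad\Longleftrightarrow\quad f_if_j\geq f_{i-1}f_{j+1}\ \text{ for all $i\leq j$.}
\end{equation}
The right side is strong $q$-log-concavity. For integer coefficients it implies that $f$ is log-concave with no internal zeros.

Below, $[a,b]$ denotes an interval of integers, which is empty if $b<a$.

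\begin{lemma}\label{lem:ord}
\begin{enumerate}
\item[(i)] If $(u_x)$ is a chain, $a\leq a'$ and $b\leq b'$, then
\[
\sum_{x\in[a,b]}u_x\preceq\sum_{x\in[a',b']}u_x.
\]
\item[(ii)] If $f,g,h$ have coefficients in $\N$, $g\neq0$, $f\preceq g$ and $g\preceq h$, then $f\preceq h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $I=[a,b]$ and $I'=[a',b']$. Let $X$, $Y$ and $Z$ be the sums of the $u_x$ over $I\setminus I'$, $I\cap I'$ and $I'\setminus I$. The elements of $I\setminus I'$ are less than $a'$, and those of $I'\setminus I$ are greater than $b$. Thus $X\preceq Y$, $X\preceq Z$ and $Y\preceq Z$. Together with $Y\preceq Y$, this gives $X+Y\preceq Y+Z$.

(ii) Let $i<j$. We may assume that $f_jh_i>0$. Choose $k$ with $g_k>0$. If $k<j$, then $f_kg_j\geq f_jg_k>0$, so $g_j>0$, and then $g_ih_j\geq g_jh_i>0$, so $g_i>0$. If $k\geq j$, then $g_ih_k\geq g_kh_i>0$, so $g_i>0$, and then $f_ig_j\geq f_jg_i>0$, so $g_j>0$. In either case we may multiply $f_ig_j\geq f_jg_i$ by $g_ih_j\geq g_jh_i$ and cancel $g_ig_j$.
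\end{proof}

\subsection{Affine permutations with values in intervals}
We identify an \emph{affine permutation} of period $\ell$ with its window, that is, a tuple $w=(w_1,\ldots,w_\ell)$ of integers that are pairwise incongruent modulo $\ell$. Its \emph{ball number} (cf.~\cite{kls}) is the integer
\[
\av(w):=\frac1\ell\sum_{i=1}^\ell(w_i-i).
\]
For $\ba,\bb\in\Z^\ell$, let
\[
P_{\ba,\bb}(t):=\sum_wt^{\av(w)},
\]
where $w$ runs over the affine permutations with $w_i\in[a_i,b_i]$ for all $i\in[\ell]$. This Laurent polynomial does not depend on the order in which the $\ell$ intervals are listed. We compare vectors entrywise.

\begin{theorem}\label{thm:aff}
If $\ba\leq\ba'$ and $\bb\leq\bb'$, then $P_{\ba,\bb}\preceq P_{\ba',\bb'}$. Consequently, for all $\ba,\bb\in\Z^\ell$, the polynomial $P_{\ba,\bb}(t)$ is log-concave with no internal zeros.
\end{theorem}

\begin{proof}
Adding $\ell$ to both $a_1$ and $b_1$ multiplies $P_{\ba,\bb}$ by $t$. So the second statement follows from the first and~\eqref{eq:lc}. We prove the first by induction on $\ell$. For $\ell=1$, apply Lemma~\ref{lem:ord}(i) to the chain $u_x=t^{x-1}$. Now let $\ell\geq2$.

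\emph{Step 1: only one interval changes.} By symmetry we may assume that it is the last one. For $x\in\Z$, let $u_x$ be the sum of $t^{\av(w)}$ over the affine permutations $w$ with $w_\ell=x$ and $w_i\in[a_i,b_i]$ for $i<\ell$. Then
\[
P_{\ba,\bb}=\sum_{x\in[a_\ell,b_\ell]}u_x\quad\text{and}\quad P_{\ba',\bb'}=\sum_{x\in[a'_\ell,b'_\ell]}u_x.
\]
By Lemma~\ref{lem:ord}(i), it is enough to show that $(u_x)_{x\in\Z}$ is a chain.

Fix $x$. We delete the residue class of $x$ by means of the increasing bijection $\phi_x\colon\Z\setminus(x+\ell\Z)\to\Z$ given by
\[
\phi_x(x+r+k\ell):=x+r+k(\ell-1)\qquad(1\leq r\leq\ell-1,\ k\in\Z).
\]
The map $w\mapsto w':=(\phi_x(w_1),\ldots,\phi_x(w_{\ell-1}))$ is a bijection from the affine permutations of period $\ell$ with $w_\ell=x$ onto all affine permutations of period $\ell-1$. Write $w_i=x+r_i+k_i\ell$ for $i<\ell$. The $r_i$ are $1,\ldots,\ell-1$ in some order, so
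\[
\av(w)=x-1+\sum_{i<\ell}k_i\quad\text{and}\quad\av(w')=x+\sum_{i<\ell}k_i.
\]
Furthermore, $\phi_x(z)=z-\lfloor(z-x)/\ell\rfloor$. Evaluate $\phi_x$ at the least element of its domain that is at least $a_i$, and at the greatest that is at most $b_i$. This shows that $w_i\in[a_i,b_i]$ if and only if $w'_i\in[a_i^x,b_i^x]$, where
\[
a_i^x:=a_i-\Bigl\lfloor\frac{a_i-1-x}{\ell}\Bigr\rfloor\quad\text{and}\quad b_i^x:=b_i-\Bigl\lfloor\frac{b_i-x}{\ell}\Bigr\rfloor.
\]
Therefore $u_x=t^{-1}P_{\ba^x,\bb^x}$ with $\ba^x,\bb^x\in\Z^{\ell-1}$. Both $\ba^x$ and $\bb^x$ are weakly increasing in $x$, so $(u_x)$ is a chain by the induction hypothesis.

\emph{Step 2: the general case.} We may assume that $P_{\ba,\bb}$ and $P_{\ba',\bb'}$ are nonzero. Pass from $(\ba,\bb)$ to $(\ba,\bb')$ by raising the right endpoints one at a time, and then to $(\ba',\bb')$ by raising the left endpoints one at a time. During the first stage the $i$th interval contains $[a_i,b_i]$ for every $i$, and during the second it contains $[a'_i,b'_i]$ for every $i$. Hence all the intermediate polynomials are nonzero. Step~1 and Lemma~\ref{lem:ord}(ii) now give $P_{\ba,\bb}\preceq P_{\ba',\bb'}$.
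\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Take $a_i=i$ and $b_i=i+\lambda_i\ell$. Every affine permutation can be written uniquely as $w_i=\pi(i)+k_i\ell$ with $\pi\in\S_\ell$ and $k_i\in\Z$, and then $\av(w)=k_1+\cdots+k_\ell$. The condition $w_i\in[a_i,b_i]$ says that
\[
k_i\in\begin{cases}
[0,\lambda_i-1],&\text{if $\pi(i)>i$};\\
[0,\lambda_i],&\text{if $\pi(i)=i$};\\
[1,\lambda_i],&\text{if $\pi(i)<i$}.
\end{cases}
\]
So the affine permutations lying over $\pi$ contribute exactly the term of $\pi^{-1}$ in~\eqref{eq:per}, and $P_{\ba,\bb}(t)=\tilde A_\lambda(t)$. By Theorem~\ref{thm:aff}, this polynomial is log-concave with no internal zeros. Lemma~\ref{lem:form} gives the other assertions.
\end{proof}

For $\lambda=(1^n)$, the objects counted in this proof are the bounded affine permutations of Knutson, Lam and Speyer~\cite{kls}.

\section{Ellipses and the zeros of $\tilde A_\lambda(t)$}\label{sec:zero}

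We deduce Theorem~\ref{thm:zero} from a statement in which the fixed points carry complex weights.

\begin{theorem}\label{thm:ell}
Let $t\in\C\setminus(-\infty,0]$, and let $\alpha_1,\ldots,\alpha_\ell$ be nonzero complex numbers such that
\begin{equation}\label{eq:ell}
|\alpha_i-t|+|\alpha_i-1|\leq|t|+1\qquad\text{for all $i$.}
\end{equation}
Then
\[
\sum_{\pi\in\S_\ell}t^{\exc(\pi)}\prod_{\pi(i)=i}\alpha_i\neq0.
\]
\end{theorem}

Condition~\eqref{eq:ell} describes the filled ellipse with foci $t$ and $1$ whose boundary passes through $0$. It holds for $\alpha_i=t+\theta_i$ with $0\leq\theta_i\leq1$, which is the case related to the Eulerian transformation studied in~\cite{bj,ath}. The proof is modelled on that of the Gauss--Lucas theorem. Put
\[
\varrho(z):=|z-t|+|z-1|.
\]
The next lemma is the reflection property of the ellipse.

\begin{lemma}\label{lem:nu}
Suppose that $z$ is not on the segment joining $t$ and $1$. Then there is $\nu\neq0$ with $\nu^2=(t-z)(1-z)$ such that
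\[
\re\frac{w-z}{\nu}>0\qquad\text{whenever $w\neq z$ and $\varrho(w)\leq\varrho(z)$.}
\]
\end{lemma}

\begin{proof}
We can write $t-z=r_1\omega e^{i\psi}$ and $1-z=r_2\omega e^{-i\psi}$ with $r_1,r_2>0$, $|\omega|=1$ and $|\psi|<\pi/2$. Let $\nu=\sqrt{r_1r_2}\,\omega$ and $v=(w-z)/\omega\neq0$. Then
\begin{align*}
|w-t|&=|r_1-ve^{-i\psi}|\geq r_1-\re(ve^{-i\psi}),\\
|w-1|&=|r_2-ve^{i\psi}|\geq r_2-\re(ve^{i\psi}).
\end{align*}
Adding these gives $\varrho(w)\geq\varrho(z)-2\cos\psi\,\re v$, so $\re v\geq0$. If $\re v=0$, then $ve^{-i\psi}$ is not real and the first inequality is strict, which contradicts $\varrho(w)\leq\varrho(z)$. Hence $\re v>0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:ell}}]
For $\pi\in\S_k$ with $k\leq\ell$, let $c_i(\pi)$ be $t$, $\alpha_i$ or $1$ according as $\pi(i)>i$, $\pi(i)=i$ or $\pi(i)<i$. Define $f_0(z):=1$ and
\[
f_k(z):=\sum_{\pi\in\S_k}\prod_{i=1}^k\bigl(c_i(\pi)-z\bigr).
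\]
This is a polynomial of degree $k$, and we must show that $f_\ell(0)\neq0$. A permutation of $[k+1]$ arises from a unique $\pi\in\S_k$, either by adding the fixed point $k+1$ or by inserting $k+1$ between some $i$ and $\pi(i)$ in a cycle. The insertion replaces the factor $c_i(\pi)-z$ by $(t-z)(1-z)$. Therefore
\begin{equation}\label{eq:rec}
f_{k+1}(z)=(\alpha_{k+1}-z)f_k(z)-(t-z)(1-z)f_k'(z).
\end{equation}

Let $E:=\{w\neq0\colon\varrho(w)\leq\varrho(0)\}$, which contains every $\alpha_i$. We show by induction on $k$ that all zeros of $f_k$ lie in $E$. This is vacuous for $k=0$. Assume that the zeros $w_1,\ldots,w_k$ of $f_k$, listed with multiplicity, lie in $E$, and let $z\notin E$. Then $z=0$ or $\varrho(z)>\varrho(0)$. In both cases $z$ is not on the segment joining $t$ and $1$, and every $w\in E$ satisfies $w\neq z$ and $\varrho(w)\leq\varrho(z)$. With $\nu$ as in Lemma~\ref{lem:nu}, recursion~\eqref{eq:rec} gives
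\[
\frac{f_{k+1}(z)}{\nu f_k(z)}=\frac{\alpha_{k+1}-z}{\nu}+\sum_{i=1}^k\frac{\nu}{w_i-z}.
\]
Each term on the right has positive real part, so $f_{k+1}(z)\neq0$. This completes the induction, and the theorem follows because $0\notin E$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:zero}}]
We know that $\tilde A_\lambda(0)=1$ and $\tilde A_\lambda(1)>0$. So let $t=e^{2(\rho+i\theta)}\neq1$ with $\rho$ real and $|\theta|<\pi/(d+1)$. Then $t\notin(-\infty,0]$, and $[k]_t\neq0$ for $1\leq k\leq d+1$. By~\eqref{eq:per} and Theorem~\ref{thm:ell}, it suffices to verify~\eqref{eq:ell} for $\alpha=[k+1]_t/[k]_t$ with $1\leq k\leq d$. Since $\alpha-t=1/[k]_t$ and $\alpha-1=t^k/[k]_t$, the required inequality is equivalent to
\begin{equation}\label{eq:need}
\frac{|1-t^k|}{1+|t|^k}\geq\frac{|1-t|}{1+|t|}.
\end{equation}
A direct calculation gives
\[
\frac{|1-t^k|^2}{(1+|t|^k)^2}=1-\frac{\cos^2(k\theta)}{\cosh^2(k\rho)}.
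\]
Now $\cosh(k\rho)\geq\cosh\rho$. Also $|\cos(k\theta)|\leq\cos\theta$, because $|\theta|\leq k|\theta|\leq\pi-|\theta|$. This proves~\eqref{eq:need}. The assertion about $\tilde A_n(t,-1)$ follows from the identity in Corollary~\ref{cor:root} with $d=2$.
\end{proof}

\begin{remark}\label{rem:second}
By Theorem~\ref{thm:zero}, the monic polynomial $\tilde A_n(t,-1)$ is a product of factors $t+r$ and $t^2+ct+r^2$ with $c\geq r>0$. These factors are log-concave with positive coefficients, and this property is preserved by products (cf.~\cite{st}). This gives a second proof of Conjecture~\ref{conj:lwz}(b). For $d\geq3$ the sector containing the zeros is too wide for this argument, so it does not yield Theorem~\ref{thm:main} in general.
\end{remark}

\section{The strong $q$-log-concavity of $\tilde A_n(t,q)$}\label{sec:q}

We treat the $\gamma$-polynomials in Subsection~\ref{ssec:gam} and pass to $\tilde A_n(t,q)$ and $A_n(t,q)$ in Subsection~\ref{ssec:lift}. Transitivity of $\preceq$ is not used in this section.

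\subsection{A recursion for the $\gamma$-polynomials}\label{ssec:gam}
For $n\geq1$ and $0\leq k\leq n$, define
\[
L_{n,k}:=\sum_{\substack{\sigma\in\mathcal D_n\\ n-\sigma_n\geq k}}y^{\des(\sigma)}q^{\inv(\sigma)}
\quad\text{and}\quad
R_{n,k}:=y\sum_{\substack{\sigma\in\mathcal D^{\circ}_n\\ n-\sigma_n<k}}y^{\des(\sigma)}q^{\inv(\sigma)}.
\]
Set $L_{0,0}:=1$, $R_{0,0}:=0$ and $C_{n,k}:=L_{n,k}+R_{n,k}$. Note that
\begin{equation}\label{eq:ends}
L_{n,0}=\tilde\Gamma_n(y,q)\quad\text{and}\quad R_{n,n}=y\,\Gamma_n(y,q)\qquad(n\geq1).
\end{equation}

A permutation $\tau\in\S_{n+1}$ is determined by the number $j=n+1-\tau_{n+1}\in[0,n]$ and the standardization $\sigma\in\S_n$ of its first $n$ letters. We have $\inv(\tau)=\inv(\sigma)+j$, and $\tau$ ends with a descent exactly when $n-\sigma_n<j$. Thus, for fixed $j$, the permutations in $\mathcal D_{n+1}^{\circ}$ have total weight $q^jL_{n,j}$, and the other permutations in $\mathcal D_{n+1}$ have total weight $q^jR_{n,j}$. Hence, for $n\geq0$ and $0\leq k\leq n+1$,
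\begin{equation}\label{eq:LR}
L_{n+1,k}=\sum_{j=k}^nq^jC_{n,j}\quad\text{and}\quad R_{n+1,k}=\sum_{j=0}^{k-1}q^jyL_{n,j}.
\end{equation}

Hoster and Stump~\cite{hs} used a recursion of this kind, with $q=1$, to prove interlacing. The following lemma is a coefficientwise counterpart of their interlacing diagram. Here $\preceq$ is taken with respect to the variable $y$.

\begin{lemma}\label{lem:LR}
For every $n\geq0$, the following hold.
\begin{enumerate}
\item[(i)] The sequences $(L_{n,k})_{0\leq k\leq n}$ and $(C_{n,k})_{0\leq k\leq n}$ are chains.
\item[(ii)] $L_{n,i}\preceq R_{n,j}$ for all $i,j\in[0,n]$.
\item[(iii)] $F\preceq y^rG$ for all $r\geq1$ and all $F,G\in\{L_{n,k},R_{n,k}\colon0\leq k\leq n\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The case $n=0$ is clear. Assume the lemma for $n$. We drop the index $n$ and use a prime for the index $n+1$. By bilinearity, (iii) remains true when $F$ or $G$ is one of the $C_k$. Together with~(i), this shows that
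\[
C_0,\ qC_1,\ \ldots,\ q^nC_n,\ yL_0,\ qyL_1,\ \ldots,\ q^nyL_n
\]
is a chain. Number its terms from $0$ to $2n+1$. By~\eqref{eq:LR}, the polynomial $L'_k$ is the sum of the terms with index in $[k,n]$, and $C'_k$ is the sum of those with index in $[k,n+k]$. So Lemma~\ref{lem:ord}(i) gives~(i) for $n+1$.

Each $L'_i$ is an $\N[q]$-linear combination of the $C_m$, and each $R'_i$ is such a combination of the $yL_m$. Thus~(iii) for $n$ implies~(ii) for $n+1$. It also implies
\[
L'_i\preceq y^rL'_j,\qquad L'_i\preceq y^rR'_j,\qquad R'_i\preceq y^rR'_j,\qquad R'_i\preceq y^{r+1}L'_j
\]
for all $i,j$ and all $r\geq1$. Only the relation $R'_i\preceq yL'_j$ remains. After division by $y$, it reads
\[
\sum_{m=0}^{i-1}q^mL_m\preceq\sum_{m=j}^nq^mL_m+\sum_{m=j}^nq^mR_m.
\]
The left side precedes the first sum on the right by~(i) and Lemma~\ref{lem:ord}(i), and it precedes the second sum by~(ii). This completes the induction.
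\end{proof}

\subsection{From $\gamma$-coefficients to coefficients}\label{ssec:lift}
Ferroni, Panova and Venturello~\cite{fpv} proved that a palindromic polynomial is log-concave whenever its $\gamma$-polynomial is log-concave with no internal zeros. We need a version of their theorem over $\N[q]$, for which we give a short direct proof.

\begin{lemma}\label{lem:lift}
Let $n\geq0$. If $\sum_{0\leq k\leq n/2}\gamma_ky^k\in\N[q][y]$ is strongly $q$-log-concave, then so is
\[
h(t)=\sum_ih_it^i:=\sum_{0\leq k\leq n/2}\gamma_kt^k(1+t)^{n-2k}.
\]
\end{lemma}

\begin{proof}
Put $D(i,j):=h_ih_{j-1}-h_{i-1}h_j$. We must show that $D(i,j)\geq0$ for all $i<j$.

Let $N=n+2$, and let $B(i,k):=\binom{N-2k}{i-k}$ for $0\leq k\leq N/2$ and $i\leq N/2$, with the value $0$ when $i<k$. We claim that
\begin{equation}\label{eq:tp}
B(i,k)B(j,l)-B(i,l)B(j,k)\geq0\qquad\text{for $i<j\leq N/2$ and $k<l$.}
\end{equation}
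This is clear if $i<l$. Otherwise all four entries are positive, and~\eqref{eq:tp} holds because
\[
\frac{B(i,l)}{B(i,k)}=\prod_{m=k}^{l-1}\frac{(i-m)(N-i-m)}{(N-2m)(N-2m-1)}
\]
increases with $i$ in the range $l\leq i\leq N/2$.

Let $f:=(1+t)^2h$ and $g:=th$, and set $\gamma_k=0$ for $k<0$ and $k>n/2$. For $i\leq N/2$ we have $f_i=\sum_kB(i,k)\gamma_k$ and $g_i=\sum_kB(i,k)\gamma_{k-1}$. The Cauchy--Binet formula, \eqref{eq:tp} and the hypothesis give, for $i<j\leq N/2$,
\[
f_ig_j-f_jg_i=\sum_{k<l}\bigl(B(i,k)B(j,l)-B(i,l)B(j,k)\bigr)(\gamma_k\gamma_{l-1}-\gamma_{k-1}\gamma_l)\geq0.
\]
Since $f_i=h_i+2h_{i-1}+h_{i-2}$ and $g_i=h_{i-1}$, the left side equals $D(i,j)-D(i-1,j-1)$. As $D(i,j)=0$ for $i<0$, iterating shows that $D(i,j)\geq0$ whenever $i<j\leq n/2+1$.

The symmetry $h_i=h_{n-i}$ gives $D(i,j)=D(n+1-j,n+1-i)$, which settles the case $n/2\leq i<j$. Finally, let $i<n/2$ and $j>n/2+1$. Each $t^k(1+t)^{n-2k}$ is palindromic and unimodal with center $n/2$. Hence $h_i\geq h_{i-1}$ and $h_{j-1}\geq h_j$, and so $D(i,j)\geq0$.
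\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:q}}]
Lemma~\ref{lem:LR}(iii) gives $L_{n,0}\preceq yL_{n,0}$ and $R_{n,n}\preceq yR_{n,n}$. By~\eqref{eq:lc} and~\eqref{eq:ends}, both $\tilde\Gamma_n(y,q)$ and $\Gamma_n(y,q)$ are strongly $q$-log-concave. The same then holds for $\tilde A_n(t,q)$ and $A_n(t,q)$ by~\eqref{eq:gam} and Lemma~\ref{lem:lift}.
\end{proof}

\section{Closing remarks}

Let $q$ be a real number. Then $\tilde A_n(t,q)$ is unimodal for every $n$ if and only if $q\geq-1$. Indeed, $\tilde A_2(t,q)=1+(2+q)t+t^2$ is not unimodal for $q<-1$. For $q=-1$ and for $q\geq0$, Corollary~\ref{cor:root} and Theorem~\ref{thm:q} show that $\tilde A_n(t,q)$ is even log-concave with positive coefficients. For $-1<q<0$, formula~\eqref{eq:exp} writes $\tilde A_n(t,q)$ as a positive combination of the palindromic unimodal polynomials $\tilde A_\lambda(t)$, all of degree $n$.

We have not been able to prove log-concavity in this last range. It does not follow formally from Theorem~\ref{thm:main}, because a positive combination of the $\tilde A_\lambda(t)$ need not be log-concave. An example is $\tilde A_{(4)}(t)+\varepsilon\tilde A_{(1^4)}(t)$ with $0<\varepsilon<1/48$. We nevertheless expect the following.

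\begin{conjecture}
For $-1<q<0$ and $n\geq1$, the polynomial $\tilde A_n(t,q)$ is log-concave.
\end{conjecture}

\end{document}
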